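\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\CMO}{\operatorname{CMO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Sharp extrapolation of compactness]{Sharp extrapolation of compactness for\\ sublinear operators on weighted spaces}
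\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Lappas showed that a linear operator with Muckenhoupt weighted bounds is compact on every $L^p(w)$, $w\in A_p$, as soon as it is compact on one such space $L^{p_1}(w_1)$. We remove linearity from this theorem and determine how much compactness is transferred. The theorem holds for sublinear operators, which answers a question of Liu, Wu and Yang, and more generally for positively homogeneous Lipschitz maps. The entropy numbers of these maps satisfy $e_{mn}(T;L^p(w))\leq Ce_n(T;L^{p_1}(w_1))^\theta$, and for every pair of spaces we find the exact set of exponents $\theta\in(0,1)$ for which this is true. One can take $m=1$ for linear operators, but not in general for sublinear ones. We also treat off-diagonal and limited range estimates, and obtain compactness on Banach function spaces without convexity or concavity assumptions. An application is the weighted compactness of commutators of the Carleson operator.
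\end{abstract}

\maketitle

\section{Introduction}

A {\em weight} is an almost everywhere positive, locally integrable function $w$ on $\R^d$, and $L^p(w)$ is the complex Lebesgue space of the measure $w\,dx$. We write $\ave{f}_E:=|E|^{-1}\int_Ef$.

\begin{definition}
For $1<p<\infty$, the Muckenhoupt class $A_p$ consists of the weights with
\begin{equation*}
  [w]_{A_p}:=\sup_Q\ave{w}_Q\ave{w^{-\frac1{p-1}}}_Q^{p-1}<\infty,
\end{equation*}
where $Q$ ranges over the cubes of $\R^d$. The classes $A_{p,q}$ and $RH_r$ are defined in the same way by the quantities $\ave{w^q}_Q^{1/q}\ave{w^{-p'}}_Q^{1/p'}$ and $\ave{w^r}_Q^{1/r}\ave{w}_Q^{-1}$.
\end{definition}

Linearity plays no part in Rubio de Francia's extrapolation of boundedness, which can be stated for pairs of functions (see \cite{CUMP,Duo} for this form):

\begin{theorem}[\cite{RdF}]\label{thm:RdF}
Let $1\leq\lambda<p_1<\infty$ and let $\phi$ be an increasing function. Suppose that $\Norm{g}{L^{p_1}(\tilde w)}\leq\phi([\tilde w]_{A_{p_1/\lambda}})\Norm{f}{L^{p_1}(\tilde w)}$ for all $\tilde w\in A_{p_1/\lambda}$. Then $\Norm{g}{L^p(w)}\leq\phi_p([w]_{A_{p/\lambda}})\Norm{f}{L^p(w)}$ for all $p\in(\lambda,\infty)$ and $w\in A_{p/\lambda}$, with an increasing function $\phi_p$ that depends only on $d,\lambda,p,p_1$ and $\phi$.
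\end{theorem}

Its counterpart for compactness is due to Hyt\"onen and Lappas:

\begin{theorem}[\cite{HL}]\label{thm:HL}
Let $1\leq\lambda<p_1<\infty$, and let $T$ be a {\bf linear} operator whose norm on $L^{p_1}(\tilde w)$ is at most $\phi([\tilde w]_{A_{p_1/\lambda}})$ for all $\tilde w\in A_{p_1/\lambda}$, with $\phi$ increasing. If $T$ is compact on one of these spaces, then it is compact on $L^p(w)$ whenever $p\in(\lambda,\infty)$ and $w\in A_{p/\lambda}$.
\end{theorem}

There are now versions for multilinear operators \cite{COY,KL}, for two weights \cite{LWY}, and for Banach function spaces with non-trivial convexity and concavity \cite{LN}. Mar\'in \cite{Marin} has recently extrapolated bounds for the essential norm. These works concern linear or multilinear operators, so that maximal operators and square functions are left out; the problem of a sublinear version was raised by Liu, Wu and Yang \cite[Section 2]{LWY}. Moreover, the essential norm vanishes on all compact operators, and one may ask whether a {\em rate} of compactness can be extrapolated. We settle both matters for the following class of maps. Here $L^\infty_c$ is the space of bounded measurable functions with bounded support.

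\begin{definition}\label{def:T}
Let $1\leq\lambda<p_1<\infty$. A map $T$ from $L^\infty_c$ to measurable functions belongs to $\mathcal T(\lambda,p_1)$ if it is {\em positively homogeneous}, that is, $T(tf)=tTf$ for $t\geq0$, and there is an increasing function $\phi$ such that
\begin{equation}\label{eq:Lip}
  \Norm{Tf-Tg}{L^{p_1}(\tilde w)}\leq\phi([\tilde w]_{A_{p_1/\lambda}})\Norm{f-g}{L^{p_1}(\tilde w)}
\end{equation}
for all $f,g\in L_c^\infty$ and $\tilde w\in A_{p_1/\lambda}$.
\end{definition}

We call $T$ {\em sublinear} if $0\leq T(f+g)\leq Tf+Tg$ and $T(cf)=|c|Tf$. Then $|Tf-Tg|\leq T(f-g)$. So for linear and sublinear operators, \eqref{eq:Lip} is just the weighted bound assumed in Theorem \ref{thm:HL}.

By Theorem \ref{thm:RdF}, each $T\in\mathcal T(\lambda,p_1)$ extends to a Lipschitz map on every $L^p(w)$ with $p\in(\lambda,\infty)$ and $w\in A_{p/\lambda}$. The extensions agree with each other, because the truncations of a function converge in each of these spaces that contains it. A map is {\em compact} if it takes bounded sets to relatively compact sets.

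\begin{theorem}\label{thm:qual}
Let $T\in\mathcal T(\lambda,p_1)$ be compact on $L^{p_1}(w_1)$ for {\bf some} $w_1\in A_{p_1/\lambda}$. Then $T$ is compact on $L^p(w)$ for {\bf all} $p\in(\lambda,\infty)$ and $w\in A_{p/\lambda}$. In particular, Theorem \ref{thm:HL} holds for sublinear operators.
\end{theorem}

This is a consequence of a quantitative theorem. Let $N(T;X,Y;\eps)$ be the least number of closed balls of radius $\eps$ in $Y$ that cover the image of the closed unit ball $B_X$. For real $n\geq0$, the {\em entropy numbers} are
\begin{equation*}
  e_n(T;X,Y):=\inf\{\eps>0:N(T;X,Y;\eps)\leq2^n\}.
\end{equation*}
We omit $Y$ when $Y=X$. A positively homogeneous map is compact if and only if $e_n\to0$.

\begin{definition}
Let $p,p_1\in(\lambda,\infty)$, $w\in A_{p/\lambda}$ and $w_1\in A_{p_1/\lambda}$. A number $\theta\in(0,1)$ is {\em admissible} if there are $p_0\in(\lambda,\infty)$ and $w_0\in A_{p_0/\lambda}$ with
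\begin{equation*}
  \frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad w^{\frac1p}=w_0^{\frac{1-\theta}{p_0}}w_1^{\frac\theta{p_1}}.
\end{equation*}
\end{definition}

The admissible numbers form a non-empty open interval $(0,\theta^*)$; see Lemma \ref{lem:segment}. For instance, $\theta^*=\min(p_1/p,p_1'/p')$ if $\lambda=1$ and $w=w_1=1$. Our main result is:

\begin{theorem}\label{thm:main}
Let $\lambda\geq1$, $p,p_1\in(\lambda,\infty)$, $w\in A_{p/\lambda}$ and $w_1\in A_{p_1/\lambda}$. For $\theta\in(0,1)$, the following are equivalent:
\begin{enumerate}
\item\label{it:adm} $\theta$ is admissible.
\item\label{it:non} For every $T\in\mathcal T(\lambda,p_1)$ there are $C$ and $m$ such that
\begin{equation*}
  e_{mn}(T;L^p(w))\leq C\,e_n(T;L^{p_1}(w_1))^\theta,\qquad n\geq0.
\end{equation*}
\item\label{it:lin} For every linear $T\in\mathcal T(\lambda,p_1)$ there is $C$ such that
\begin{equation*}
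  e_n(T;L^p(w))\leq C\,e_n(T;L^{p_1}(w_1))^\theta,\qquad n\geq0.
\end{equation*}
\end{enumerate}
If they hold, then $m$ can be taken independent of $T$, and $C$ depends on $T$ only through $\phi$. Moreover, the index on the left of \eqref{it:lin} may be lowered to $\gamma n$ for any fixed $\gamma>\theta$.
\end{theorem}

Thus the range of $\theta$ is optimal for each individual pair of spaces, and the endpoint $\theta^*$ fails whenever $\theta^*<1$. The factor $m$ is necessary for sublinear operators: when passing from $L^2(\R)$ to $L^4(\R)$, its best value for a uniform estimate is of order $(\theta^*-\theta)^{-1}$ as $\theta\to\theta^*$. For linear operators no $\gamma<\theta$ is possible, since a rank one operator has $e_n\approx2^{-n/2}$ on every space. We leave the borderline value $\gamma=\theta$ undecided.

We follow \cite{HL} in placing $L^p(w)$ between $L^{p_1}(w_1)$ and another weighted space. The interpolation step, which in \cite{HL} is a theorem of Cwikel and Kalton \cite{CK}, has to be replaced. In general, real interpolation neither preserves the compactness of Lipschitz maps (Cwikel--Ivtsan \cite{CI}) nor gives the expected bounds for entropy numbers of linear ones (Edmunds--Netrusov \cite{EN}). The closest precedent for Theorem \ref{thm:qual} is due to Cwikel, Ivtsan and Tadmor \cite{CIT}. They interpolate the compactness of Lipschitz maps on ordered couples, assuming an approximation property and that $Tf\in\|f\|K$ for a fixed compact set $K$; the latter is what homogeneity supplies. For positive results on entropy numbers of linear operators, in particular between Hilbert spaces, see \cite{MS,Szwedek}. Our arguments use that the weighted scale continues {\em beyond} the space where $T$ is compact. A condition of this kind also appears in \cite{CK}.

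Section \ref{sec:ext} states two extensions. In Section \ref{sec:aux} we reduce all the theorems to three propositions, which are proved in Section \ref{sec:prop}. The examples of Section \ref{sec:ex} show that neither condition of Definition \ref{def:T} can be dropped and that the factor $m$ is needed. Section \ref{sec:Carleson} contains an application.

\subsection*{Notation}
The letters $c,C$ stand for positive constants that may vary from line to line. We write $A\lesssim B$ for $A\leq CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. As usual, $p'=p/(p-1)$, and $M$ is the Hardy--Littlewood maximal operator over cubes. For a positively homogeneous map we set $\Norm{T}{X}:=\sup_{f\in B_X}\Norm{Tf}{X}$. Since $T0=0$, we have $e_0(T;X)\leq\Norm{T}{X}\leq2e_0(T;X)$.

\section{Extension to off-diagonal and limited range estimates and to Banach function spaces}\label{sec:ext}

Theorem \ref{thm:RdF} has an off-diagonal version \cite{HMS} and a limited range version \cite{AM}, both valid for pairs of functions \cite[Chapter 3]{CUMP}. In each case of the next theorem, they say that $T$ is Lipschitz from $X$ to $Y$ for every pair $(X,Y)$ in the family.

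\begin{theorem}\label{thm:off}
Consider one of the following families of pairs $(X,Y)$:
\begin{enumerate}
\item $X=L^p(w^p)$ and $Y=L^q(w^q)$, where $1<p\leq q<\infty$, the number $\frac1p-\frac1q$ is fixed, and $w\in A_{p,q}$;
\item $X=Y=L^p(w)$, where $1\leq p_-<p<p_+<\infty$, the numbers $p_\pm$ are fixed, and $w\in A_{p/p_-}\cap RH_{(p_+/p)'}$.
\end{enumerate}
Let $T$ be positively homogeneous on $L_c^\infty$. Suppose that, for one value of $p$ and all the corresponding weights, $T$ is Lipschitz from $X$ to $Y$ with a constant bounded by an increasing function of the weight characteristics. Then for any two pairs $(X,Y)$ and $(X_1,Y_1)$ in the family there are $\theta\in(0,1)$, $C$ and $m$ such that
\begin{equation*}
  e_{mn}(T;X,Y)\leq C\,e_n(T;X_1,Y_1)^\theta,\qquad n\geq0,
\end{equation*}
with $m=1$ if $T$ is linear. In particular, compactness for one pair implies compactness for all of them.
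\end{theorem}

A {\em Banach function space} is a Banach space $X$ of measurable functions on $\R^d$ that has the ideal and Fatou properties and contains a strictly positive function. Its associate space $X'$ satisfies $\Norm{f}{X}=\sup_{g\in B_{X'}}\int|fg|$; see \cite[Section 2]{LN}.

\begin{theorem}\label{thm:BFS}
Let $T\in\mathcal T(1,p_1)$ be compact on $L^{p_1}(w_1)$ for some $w_1\in A_{p_1}$. Then $T$ is defined and compact on every Banach function space $X$ such that $M$ is bounded on $X$ and on $X'$.
\end{theorem}

Lorist and Nieraeth \cite[Theorem A]{LN} proved this when $T$ is linear and $X$ is $r$-convex and $s$-concave for some $1<r<s<\infty$. Those conditions exclude, for example, $L^{p,1}$ and $L^{p,\infty}$. We do not claim an entropy estimate in the generality of Theorem \ref{thm:BFS}.

\section{Auxiliary results; proofs of Theorems \ref{thm:qual}, \ref{thm:main}, \ref{thm:off} and \ref{thm:BFS}}\label{sec:aux}

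We represent $L^p(w)$ by the point $(\frac1p,\frac1p\log w)$, and we let $\mathcal M$ be the set of points with $p\in(\lambda,\infty)$ and $w\in A_{p/\lambda}$. With $\omega:=w^{1/p}$ and $1/\tilde p:=1/\lambda-1/p$, we have
\begin{equation}\label{eq:Ap}
  [w]_{A_{p/\lambda}}^{1/p}=\sup_Q\ave{\omega^p}_Q^{1/p}\ave{\omega^{-\tilde p}}_Q^{1/\tilde p}.
\end{equation}

\begin{lemma}[\cite{HL}, Lemma 4.4]\label{lem:segment}
The set $\mathcal M$ is convex. If $P,P'\in\mathcal M$, then $P+\eta(P-P')\in\mathcal M$ for some $\eta>0$. The number $\eta$, and a bound for the weight characteristics on the prolonged segment, depend only on $d$, $\lambda$, the exponents of $P,P'$ and upper bounds for their characteristics.
\end{lemma}

Convexity is H\"older's inequality in \eqref{eq:Ap}. The prolongation is the quoted lemma. Its proof gives the stated dependence, since the weights enter it only through their characteristics and the reverse H\"older inequality.

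By a {\em scale} we mean a family $X_s=L^{p_s}(u_s)$, with $p_s\in(1,\infty)$ and weights $u_s$, such that $\frac1{p_s}$ and $\frac1{p_s}\log u_s$ are affine functions of $s$.

\begin{proposition}\label{prop:non}
Let $0<\theta<\tau<1-\sigma<1$. Let $X_s=L^{p_s}(u_s)$ and $Y_s=L^{q_s}(v_s)$, $0\leq s\leq1+\sigma$, be scales with $p_s\leq q_s$. Let $T$ be positively homogeneous on $L^\infty_c$, with
\begin{equation}\label{eq:five}
  \Norm{Tf-Tg}{Y_s}\leq\Norm{f-g}{X_s},\qquad s\in\{0,\tau,1-\sigma,1,1+\sigma\}.
\end{equation}
Put $N_s(\eps):=N(T;X_s,Y_s;\eps)$. Then
\begin{equation*}
  N_\tau(C\eps^\theta)\leq N_1(\eps)^m\quad\text{for all }\eps>0,\qquad m:=\Big\lceil\frac{3q_1\tau(1-\tau)}{\sigma(\tau-\theta)}\Big\rceil,
\end{equation*}
where $C$ depends only on $\theta,\tau,\sigma$ and the exponents.
\end{proposition}

\begin{proposition}\label{prop:lin}
In the situation of Proposition \ref{prop:non}, let $T$ be linear and $\gamma>\theta$. Then $N_\tau(C\eps^\theta)\leq N_1(\eps)^\gamma$ for all $\eps>0$, where $C$ depends only on $\theta,\tau,\sigma$ and $\gamma$.
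\end{proposition}

\begin{proposition}\label{prop:sharp}
In the situation of Theorem \ref{thm:main}, suppose that $\theta\in(0,1)$ is not admissible. Then there are a linear operator $T\in\mathcal T(\lambda,p_1)$, compact on $L^{p_1}(w_1)$, and integers $n_k\to\infty$ such that
\begin{equation*}
  \lim_{k\to\infty}\frac{e_{mn_k}(T;L^p(w))}{e_{n_k}(T;L^{p_1}(w_1))^\theta}=\infty\qquad\text{for every }m>0.
\end{equation*}
\end{proposition}

Assuming these propositions for now, we deduce the theorems.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:qual}]
Each of \eqref{it:non} and \eqref{it:lin} implies \eqref{it:adm} by Proposition \ref{prop:sharp}.

Let $\theta$ be admissible. By Lemma \ref{lem:segment}, the segment from $L^{p_0}(w_0)$ to $L^{p_1}(w_1)$ can be prolonged in $\mathcal M$ past both endpoints. This gives a scale $(X_s)_{0\leq s\leq1+\sigma}$ in $\mathcal M$ in which these two spaces correspond to some $s_0\in(0,1)$ and to $s=1$. Then $L^p(w)=X_\tau$ with $\tau=(1-\theta)s_0+\theta\in(\theta,1)$. We decrease $\sigma$ so that $\tau<1-\sigma$.

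By Theorem \ref{thm:RdF}, $T/A$ satisfies \eqref{eq:five} with $Y_s=X_s$, for a constant $A$ that depends on $T$ only through $\phi$. If $\eps>e_n(T/A;X_1)$, then Proposition \ref{prop:non} gives $e_{mn}(T/A;X_\tau)\leq C\eps^\theta$. This proves \eqref{it:non}. In the same way, Proposition \ref{prop:lin} proves \eqref{it:lin} with the index $\gamma n$ on the left, which includes $\gamma=1$.

Since admissible numbers exist by Lemma \ref{lem:segment}, Theorem \ref{thm:qual} follows from \eqref{it:non} as $n\to\infty$.
\end{proof}

\begin{remark}\label{rem:uniform}
Fix $p,p_1,w_1,\phi$ and an upper bound for $[w]_{A_{p/\lambda}}$. By the last assertion of Lemma \ref{lem:segment}, the same $\tau,\sigma$ and $A$ can be used for all such $w$. Hence \eqref{it:non} holds for all of them with some common $\theta$, $m$ and $C$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:off}]
Represent each pair by the point of its first space. Both families are convex by H\"older's inequality: the second weight condition is equivalent to
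\begin{equation*}
  \sup_Q\ave{\omega^r}_Q^{1/r}\ave{\omega^{-\tilde r}}_Q^{1/\tilde r}<\infty,\qquad\omega=w^{1/p},\quad\frac1r=\frac1p-\frac1{p_+},\quad\frac1{\tilde r}=\frac1{p_-}-\frac1p,
\end{equation*}
and the first already has this form. Segments in these families can be prolonged by \cite[Lemmas 4.7 and 4.9]{HL}. We thus obtain scales $X_s,Y_s$, $0\leq s\leq1+\sigma$, within the family, which pass through $(X,Y)$ at some $\tau\in(0,1-\sigma)$ and through $(X_1,Y_1)$ at $s=1$. A multiple of $T$ satisfies \eqref{eq:five}, and Propositions \ref{prop:non} and \ref{prop:lin} apply with any $\theta\in(0,\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BFS}]
Let $f\in B_X$ and $g\in B_{X'}$ be non-zero. As in the Rubio de Francia algorithm, put
\begin{equation*}
  F:=\sum_{k\geq0}\frac{M^k|f|}{(2\Norm{M}{X})^k},\qquad G:=\sum_{k\geq0}\frac{M^k|g|}{(2\Norm{M}{X'})^k},\qquad v:=\frac GF.
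\end{equation*}
Since $MF\leq2\Norm{M}{X}F$ and $MG\leq2\Norm{M}{X'}G$, we have $[v]_{A_2}\leq A:=4\Norm{M}{X}\Norm{M}{X'}$. Also $\int|f|^2v\leq\int|f|G\leq2$, and likewise $\int|g|^2v^{-1}\leq2$. Hence every $S\in\mathcal T(1,p_1)$ is defined on $X$. The Cauchy--Schwarz inequality and Remark \ref{rem:uniform} with $n=0$ give
\begin{equation}\label{eq:normX}
  \Norm{S}{X}\leq2\sup_{[v]_{A_2}\leq A}\Norm{S}{L^2(v)}\leq C\Norm{S}{L^{p_1}(w_1)}^\theta,
\end{equation}
where $C$ depends on $S$ only through its function $\phi$.

We now use finite rank averaging operators, a device that goes back to Krasnosel'ski\u\i{} \cite{Kras}; see also \cite{CIT,Marin}. Let $P_kf:=\sum_Q\ave{f}_Q\one_Q$, summed over the dyadic cubes of side $2^{-k}$ in $[-k,k)^d$. Then $|P_kf|\leq Mf$, so the maps $(I-P_k)T$ belong to $\mathcal T(1,p_1)$ with a common $\phi$. Moreover, $P_k\to I$ strongly on $L^{p_1}(w_1)$, hence uniformly on compact sets. Thus $\Norm{(I-P_k)T}{L^{p_1}(w_1)}\to0$, and \eqref{eq:normX} gives $\Norm{(I-P_k)T}{X}\to0$. Each $P_kT(B_X)$ is a bounded subset of a finite-dimensional subspace of $X$, so $T(B_X)$ is totally bounded.
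\end{proof}

\section{The proofs of Propositions \ref{prop:non}, \ref{prop:lin} and \ref{prop:sharp}}\label{sec:prop}

We start with Thorin's way of moving a function along a scale. Write $\Phi_s(f):=|f|^{p_s}u_s$. For a parameter $a$ of the scale, set
\begin{equation}\label{eq:mu}
  \mu_a[f]:=\Phi_a(f)^{\frac1{p_1}-\frac1{p_0}}u_0^{\frac1{p_0}}u_1^{-\frac1{p_1}}\quad\text{on }\{f\neq0\},
\end{equation}
and $\mu_a[f]:=1$ elsewhere. Since $\frac1{p_s}$ and $\frac1{p_s}\log u_s$ are affine, we have the pointwise identity
\begin{equation}\label{eq:Thorin}
  \Phi_s\big(f\,\mu_a[f]^{s-a}\big)=\Phi_a(f)\qquad\text{for all }s.
\end{equation}
The corresponding objects for the scale $Y_s$ are denoted by $\Psi_s$ and $\nu_a$.

Let $\mathcal D$ consist of the $f\in L_c^\infty\cap B_{X_\tau}$ such that $|f|$, $u_0$ and $u_1$ are bounded and bounded away from zero on $\{f\neq0\}$. For these $f$, the function $\log\mu_\tau[f]$ is bounded. The set $\mathcal D$ is dense in $B_{X_\tau}$, so to estimate $N_\tau$ it suffices to cover $T(\mathcal D)$. In Propositions \ref{prop:non} and \ref{prop:lin} we may assume that $N_1(\eps)<\infty$. We may also assume that $\eps$ is small, because $N_\tau(1)=1$.

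The first lemma is our substitute for additivity. It recovers the images of widely separated pieces from the image of their sum.

\begin{lemma}\label{lem:add}
In the situation of Proposition \ref{prop:non}, let $R>64^{q_1}$, and let $I=r+m\Z$ with $r\in\Z$. Let $F_k,G_k$, $k\in I$, satisfy $\sum_k(|F_k|+|G_k|)\in L^\infty_c$. Suppose that, for both signs, the sequence
\begin{equation*}
  R^{\pm\sigma k}\big(\Norm{F_k}{X_{1\pm\sigma}}+\Norm{G_k}{X_{1\pm\sigma}}\big),\qquad k\in I,
\end{equation*}
has norm $\lesssim1$ in $\ell^{p_{1\pm\sigma}}$. Then, with a constant independent of $R$,
\begin{equation*}
  \sum_{k\in I}\Norm{TF_k-TG_k}{Y_1}^{q_1}\lesssim\Big\|T\Big(\sum_{k\in I}F_k\Big)-T\Big(\sum_{k\in I}G_k\Big)\Big\|_{Y_1}^{q_1}+R^{-m\sigma/3}.
\end{equation*}
\end{lemma}

\begin{proof}
All indices run over $I$. Put $S:=R^m$, $y_k:=TF_k-TG_k$, and
\begin{equation*}
  y:=T\Big(\sum_jF_j\Big)-T\Big(\sum_jG_j\Big),\qquad z_k:=T\Big(\sum_{j\geq k}F_j\Big)-T\Big(\sum_{j\geq k}G_j\Big).
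\end{equation*}
Then $y-y_k=d_k^-+d_k^+$, where $d_k^-:=y-z_k$ and $d_k^+:=z_k-y_k$. By \eqref{eq:five},
\begin{equation*}
  R^{\pm\sigma k}\Norm{d_k^\pm}{Y_{1\pm\sigma}}\leq\sum_{j:\,\pm(j-k)>0}R^{-\sigma|j-k|}R^{\pm\sigma j}\big(\Norm{F_j}{X_{1\pm\sigma}}+\Norm{G_j}{X_{1\pm\sigma}}\big).
\end{equation*}
Here $|j-k|$ is a positive multiple of $m$. We use Young's inequality for $d_k^\pm$, and \eqref{eq:five} directly for $y_k$. Since $\ell^{p_s}\subset\ell^{q_s}$, we get
\begin{equation}\label{eq:errors}
\begin{split}
  &\sum_k\int\Psi_{1\pm\sigma}(S^\sigma R^{\pm\sigma k}d_k^\pm)\lesssim1,\\
  &\sum_k\int\Psi_{1\pm\sigma}(R^{\pm\sigma k}y_k)\lesssim1.
\end{split}
\end{equation}

Fix a point of $\R^d$ and an index $k$ with $y_k\neq0$ at this point. Let $\rho_k:=R^{-k}\nu_1[y_k]$. By \eqref{eq:Thorin}, we have $\Psi_1(y_k)=\Psi_{1\pm\sigma}(\rho_k^{\pm\sigma}R^{\pm\sigma k}y_k)$ for both signs. There are three cases.

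(i) If $\rho_k\notin[S^{-1/3},S^{1/3}]$, then $\Psi_1(y_k)\leq\Psi_{1\pm\sigma}(S^{-\sigma/3}R^{\pm\sigma k}y_k)$ for one of the signs.

(ii) If $\rho_k\in[S^{-1/3},S^{1/3}]$ and $|d_k^\pm|>|y_k|/4$ for one of the signs, then for this sign $\Psi_1(y_k)\leq\Psi_{1\pm\sigma}(4S^{\sigma/3}R^{\pm\sigma k}d_k^\pm)$.

(iii) Otherwise, $\rho_k\in[S^{-1/3},S^{1/3}]$ and $\frac12|y_k|\leq|y|\leq2|y_k|$. Hence $\Psi_1(y_k)\leq\Psi_1(2y)$. By \eqref{eq:mu}, the ratio $\nu_1[y]/\nu_1[y_k]$ lies in $[2^{-q_1},2^{q_1}]$, and so
\begin{equation*}
  2^{-q_1}S^{-1/3}\leq R^{-k}\nu_1[y]\leq2^{q_1}S^{1/3}.
\end{equation*}
Since $4^{q_1}S^{2/3}<S$, at most one $k\in I$ falls into this case at the given point.

Now sum over $k$ and integrate. Case (iii) contributes at most $2^{q_1}\Norm{y}{Y_1}^{q_1}$. The other two contribute $\lesssim S^{-\sigma/3}$ by \eqref{eq:errors}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:non}]
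Set
\begin{equation*}
  \eta:=\frac{1-\theta}{1-\tau}-\frac\theta\tau=\frac{\tau-\theta}{\tau(1-\tau)},\qquad R:=\eps^{-\eta}.
\end{equation*}
For small $\eps$ we have $R>64^{q_1}$, and the choice of $m$ gives $R^{-m\sigma/3}\leq\eps^{q_1}$.

For $f\in\mathcal D$, let $\mu:=\mu_\tau[f]$. As in the real method of Lions and Peetre \cite{LP}, we truncate at every level:
\begin{equation*}
  f_k:=f\one_{\{\mu>R^k\}},\qquad F_k:=R^{(1-\tau)k}f_k,\qquad k\in\Z.
\end{equation*}
By \eqref{eq:Thorin} and summation of geometric series, we have
\begin{align}
  \sum_k\Phi_s(R^{(s-1)k}F_k)&=\Phi_\tau(f)\sum_{k:\,R^k<\mu}(R^k/\mu)^{(s-\tau)p_s}\lesssim\Phi_\tau(f),\quad s=1\pm\sigma,\label{eq:high}\\
  \sum_k\Phi_0(R^{-\tau k}(f-f_k))&=\Phi_\tau(f)\sum_{k:\,R^k\geq\mu}(\mu/R^k)^{\tau p_0}\lesssim\Phi_\tau(f).\label{eq:low}
\end{align}
Similarly $\sum_k|F_k|\leq C_0|f|\mu^{1-\tau}$, and $|f|\mu^{1-\tau}\in L^\infty_c\cap B_{X_1}$. Therefore the $m$ functions
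\begin{equation*}
  c_r(f):=C_0^{-1}\sum_{k\in r+m\Z}F_k,\qquad r=1,\dots,m,
\end{equation*}
belong to $B_{X_1}$. Cover $T(B_{X_1})$ by $N_1(\eps)$ balls of radius $\eps$, and label $f$ by choosing, for each $r$, a ball that contains $Tc_r(f)$. There are at most $N_1(\eps)^m$ labels. It remains to show that $h:=Tf-Tg$ satisfies $\Norm{h}{Y_\tau}\lesssim\eps^\theta$ when $f,g\in\mathcal D$ have the same label.

Define $g_k,G_k$ from $g$ in the same way. Write $h=h_k'+h_k''$, where $h_k'':=Tf_k-Tg_k$. By \eqref{eq:five}, \eqref{eq:low} and $p_0\leq q_0$,
\begin{equation*}
  \sum_k\int\Psi_0(R^{-\tau k}h_k')\lesssim1.
\end{equation*}
By homogeneity, $R^{(1-\tau)k}h_k''=TF_k-TG_k$. In view of \eqref{eq:high}, Lemma \ref{lem:add} applies to each of the $m$ residue classes, and the norm on its right side is at most $2C_0\eps$. Thus
\begin{equation*}
  \sum_k\int\Psi_1(\eps^{-1}R^{(1-\tau)k}h_k'')\lesssim1.
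\end{equation*}

Let $\tilde h:=\frac12\eps^{-\theta}h$ and $\nu:=\nu_\tau[\tilde h]$. By the choice of $R$, at each point there is $k\in\Z$ with $\nu\eps^{\frac{1-\theta}{1-\tau}}\leq R^k\leq\nu\eps^{\frac\theta\tau}$. Equivalently,
\begin{equation*}
  \nu^{-\tau}\eps^{-\theta}\leq R^{-\tau k},\qquad\nu^{1-\tau}\eps^{-\theta}\leq\eps^{-1}R^{(1-\tau)k}.
\end{equation*}
Since $\frac12|h|\leq\max(|h_k'|,|h_k''|)$ and $\Psi_\tau(\tilde h)=\Psi_0(\nu^{-\tau}\tilde h)=\Psi_1(\nu^{1-\tau}\tilde h)$, we obtain
\begin{equation*}
  \Psi_\tau(\tilde h)\leq\sum_k\Psi_0(R^{-\tau k}h_k')+\sum_k\Psi_1(\eps^{-1}R^{(1-\tau)k}h_k'').
\end{equation*}
Integration gives $\Norm{\tilde h}{Y_\tau}\lesssim1$, as required.
\end{proof}

The preceding proof describes one element of $X_\tau$ by $m$ elements of $X_1$. For linear $T$, we will describe $L$ elements of $X_\tau$ by only $\gamma L$ elements of $X_1$. This rests on the next lemma, whose proof uses the sinc--Gauss sampling formula in its contour integral form \cite{SS,TSM}. Let $\mathbb D$ be the open unit disc.

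\begin{lemma}\label{lem:sample}
Let $0<\beta<\gamma<1$ and $\Gamma:=\{e^{it}:|t|\leq\pi\gamma\}$, and let $\Omega\supset\mathbb D\cup\Gamma$ be open. There are $c,C>0$ with the following property. For every sufficiently large integer $L$, there is $Z\subset\Gamma$ with $\#Z\leq\gamma L$ such that
\begin{equation*}
  |\psi(0)|\leq C\big(L\max_Z|\psi|+e^{-cL}\big)^\beta
\end{equation*}
for all holomorphic $\psi$ on $\Omega$ with $|\psi(\zeta)|\leq\max(1,|\zeta|)^L$.
\end{lemma}

\begin{proof}
Choose $\beta_1>\beta$ and $\eta>0$ with $(1+\eta)\beta_1<\gamma$. Choose $\delta>0$ such that $e^{iu}\in\Omega$ for $|\Re u|\leq\pi\gamma$ and $|\Im u|\leq\delta$. For these $u$, the function $\varphi(u):=\psi(e^{iu})e^{-iLu/2}$ satisfies $|\varphi(u)|\leq e^{L|\Im u|/2}$. Put
\begin{equation*}
  A:=\frac{(1+\eta)L}2,\quad J:=\lceil\beta_1A\rceil,\quad t_j:=\frac{\pi j}A,\quad a:=\frac{\pi(J+\frac12)}A,\quad\kappa:=\frac\eta{4\delta},
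\end{equation*}
and $Z:=\{e^{it_j}:|j|\leq J\}$. For large $L$ we have $\#Z\leq\gamma L$ and $\pi\beta_1\leq a\leq\pi\gamma$. Also $|\sin Au|\geq\frac14e^{A|\Im u|}$ on the boundary $\Sigma$ of the rectangle $|\Re u|\leq a$, $|\Im u|\leq\delta$.

Let $t\in[-\pi\beta,\pi\beta]$ with $\sin At\neq0$. The residue theorem gives
\begin{equation*}
\begin{split}
  \varphi(t)&+\sum_{|j|\leq J}\varphi(t_j)e^{-\kappa L(t_j-t)^2}\frac{(-1)^j\sin At}{A(t_j-t)}\\
  &=\frac{\sin At}{2\pi i}\int_\Sigma\frac{\varphi(u)e^{-\kappa L(u-t)^2}}{(u-t)\sin Au}\,du.
\end{split}
\end{equation*}
Each term of the sum has modulus at most $\max_Z|\psi|$. For $u=x+iy\in\Sigma$ we have $\eta|y|/2\geq2\kappa y^2$, so the integrand is bounded by
\begin{equation*}
  \frac4{|u-t|}\exp\Big(L\Big(-\frac{\eta|y|}2+\kappa y^2-\kappa(x-t)^2\Big)\Big)\leq\frac{4e^{-\kappa L|u-t|^2}}{|u-t|}.
\end{equation*}
Here $|u-t|\geq\min(\delta,\pi(\beta_1-\beta))$. By continuity, it follows that
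\begin{equation*}
  |\psi(e^{it})|\leq L\max_Z|\psi|+Ce^{-cL}\qquad\text{for all }|t|\leq\pi\beta.
\end{equation*}
Finally, $\log|\psi|$ is subharmonic and non-positive on $\mathbb D$. Hence $\log|\psi(0)|\leq\frac1{2\pi}\int_{-\pi\beta}^{\pi\beta}\log|\psi(re^{it})|\,dt$ for $r<1$, and we let $r\to1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
We may assume that $\gamma<\tau$. By the Stein--Weiss theorem \cite{SW}, the inequality \eqref{eq:five} holds for all $s\in[0,1+\sigma]$. Define
\begin{equation*}
  z(\zeta):=\frac1{i\pi}\log\frac{e^{i\pi\tau}-\zeta}{1-\zeta e^{i\pi\tau}},\qquad\zeta\in\C\setminus\{e^{it}:\pi\tau\leq|t|\leq\pi\},
\end{equation*}
with the argument taken in $(0,2\pi)$. The M\"obius map here takes $\mathbb D$ to the upper half-plane and the arc $\{e^{it}:|t|<\pi\tau\}$ to the negative real axis. So $z$ is holomorphic, $z(0)=\tau$, $\Re z=1$ on $\Gamma$, and the open set $\Omega:=\{0<\Re z<1+\sigma\}$ contains $\mathbb D\cup\Gamma$. Fix $\beta\in(\theta,\gamma)$, and take $Z$ from Lemma \ref{lem:sample} with $L:=\lceil c^{-1}\log(1/\eps)\rceil$.

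Let $\mathcal A\subset\mathcal D$ be a finite set with more than $N_1(\eps)^\gamma$ elements. To each word $\mathbf f=(f_0,\dots,f_{L-1})\in\mathcal A^L$ we attach
\begin{equation*}
  U_{\mathbf f}(\zeta):=\frac1L\sum_{l=0}^{L-1}\zeta^lf_l\,\mu_\tau[f_l]^{z(\zeta)-\tau},\qquad\zeta\in\Omega.
\end{equation*}
This function takes values in $L^\infty_c$ and is holomorphic in the norm of $X_\tau$. For $\zeta\in Z$ we have $U_{\mathbf f}(\zeta)\in B_{X_1}$ by \eqref{eq:Thorin}. Cover $T(B_{X_1})$ by $N_1(\eps)$ balls of radius $\eps$, and label $\mathbf f$ by choosing a ball that contains $TU_{\mathbf f}(\zeta)$ for each $\zeta\in Z$. There are at most $N_1(\eps)^{\gamma L}<(\#\mathcal A)^L$ labels, so two distinct words $\mathbf f,\mathbf g$ share a label.

Let $l$ be the first index with $f_l\neq g_l$. Then $V(\zeta):=\frac12\zeta^{-l}(U_{\mathbf f}(\zeta)-U_{\mathbf g}(\zeta))$ is holomorphic on $\Omega$, and
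\begin{equation*}
  V(0)=\frac{f_l-g_l}{2L},\qquad\Norm{V(\zeta)}{X_{\Re z(\zeta)}}\leq\max(1,|\zeta|)^L,\qquad\max_{\zeta\in Z}\Norm{TV(\zeta)}{Y_1}\leq\eps.
\end{equation*}
The identity \eqref{eq:Thorin} also applies to the dual spaces $Y_s'=L^{q_s'}(v_s^{1-q_s'})$. So each $h$ in a dense subset of $B_{Y_\tau'}$ equals $H(\tau)$ for an entire $Y_\tau'$-valued function $H$ with $\Norm{H(z)}{Y'_{\Re z}}\leq1$ for $0\leq\Re z\leq1+\sigma$. Lemma \ref{lem:sample} applies to
\begin{equation*}
  \psi(\zeta):=\int_{\R^d}TV(\zeta)\,H(z(\zeta))\,dx,
\end{equation*}
and gives $|\psi(0)|\lesssim(L\eps)^\beta$. Taking the supremum over $h$, we find
\begin{equation*}
  \Norm{Tf_l-Tg_l}{Y_\tau}\leq CL(L\eps)^\beta\leq C_1\eps^\theta.
\end{equation*}

Consequently, a subset of $T(\mathcal D)$ whose points are more than $C_1\eps^\theta$ apart has at most $N_1(\eps)^\gamma$ elements. A maximal such subset provides the centres of the required covering.
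\end{proof}

We turn to Proposition \ref{prop:sharp}. From now on, implicit constants may depend on $d,\lambda,\theta,p,p_1,w$ and $w_1$. For a cube $Q$, put
\begin{equation*}
  \omega_Q:=(w/\ave{w}_Q)^{1/p},\qquad\omega_{1,Q}:=(w_1/\ave{w_1}_Q)^{1/p_1}.
\end{equation*}
By \eqref{eq:Ap}, the averages over $Q$ of $\omega_Q^p$, $\omega_Q^{-\tilde p}$, $\omega_{1,Q}^{p_1}$ and $\omega_{1,Q}^{-\tilde p_1}$ are all $\lesssim1$.

A {\em configuration} consists of a cube $Q$, integers $i,j$, and a set $E\subset Q$ of positive measure on which $2^i\leq\omega_Q<2^{i+1}$ and $2^j\leq\omega_{1,Q}<2^{j+1}$. We associate with it the numbers $\delta:=|E|/|Q|$, $\Lambda:=\log(e/\delta)$ and
\begin{equation*}
  \beta^+:=2^i\delta^{1/p},\quad\beta^-:=2^{-i}\delta^{1/\tilde p},\quad\alpha^+:=2^j\delta^{1/p_1},\quad\alpha^-:=2^{-j}\delta^{1/\tilde p_1}.
\end{equation*}
The last four are $\lesssim1$ by Chebyshev's inequality. Therefore
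\begin{equation}\label{eq:size}
  1+|i|+|j|+|\log\alpha^\pm|+|\log\beta^\pm|\lesssim\Lambda.
\end{equation}

\begin{lemma}\label{lem:test}
If $\beta^\pm\lesssim\Lambda^{-2}(\alpha^\pm)^\theta$ for both signs and all configurations, then $\theta$ is admissible.
\end{lemma}

\begin{proof}
Let $\rho^+:=1/p-\theta/p_1$ and $\rho^-:=1/\tilde p-\theta/\tilde p_1$. The assumption reads
\begin{equation*}
  2^{\pm(i-\theta j)}\delta^{\rho^\pm}\lesssim\Lambda^{-2}.
\end{equation*}
Shrinking $E$ with $Q,i,j$ fixed shows that $\rho^\pm>0$. Since $\rho^++\rho^-=(1-\theta)/\lambda$, we have $\rho^\pm<1$, $p_0:=(1-\theta)/\rho^+\in(\lambda,\infty)$ and $\tilde p_0=(1-\theta)/\rho^-$. Next fix $Q$, and apply the assumption to the largest possible set $E$ for each $(i,j)$. By \eqref{eq:size},
\begin{equation*}
  \big\langle(\omega_Q\omega_{1,Q}^{-\theta})^{\pm1/\rho^\pm}\big\rangle_Q\lesssim\sum_{i,j\in\Z}(1+|i|+|j|)^{-2/\rho^\pm}\lesssim1.
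\end{equation*}
Let $\omega_0:=(w^{1/p}w_1^{-\theta/p_1})^{1/(1-\theta)}$. The two averages on the left are $\ave{(c_Q\omega_0)^{p_0}}_Q$ and $\ave{(c_Q\omega_0)^{-\tilde p_0}}_Q$, with the same $c_Q>0$. By \eqref{eq:Ap}, $w_0:=\omega_0^{p_0}$ belongs to $A_{p_0/\lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Write $X=L^p(w)$ and $X_1=L^{p_1}(w_1)$. By Lemma \ref{lem:test}, there are a sign, which we drop from the notation, and a sequence of configurations along which $\Lambda^2\beta\alpha^{-\theta}\to\infty$. By \eqref{eq:size}, $\Lambda\to\infty$. We may assume that $\beta\geq\Lambda^{-2}\alpha^\theta$ throughout.

Consider one of these configurations. By Chebyshev's inequality, there is $F\subset Q$ with $|F|\geq|Q|/2$ on which $\omega_Q\approx\omega_{1,Q}\approx1$. Let $D:=\lceil\Lambda^2\rceil$ and $K:=5/(1-\theta)$. Split $E$ into $D$ sets $E_\nu$ of equal measure, and $F$ into $D$ sets $F_\nu$ of equal measure. According as the sign is $+$ or $-$, define
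\begin{equation*}
  Sf:=\frac{\Lambda^K}{|F|}\sum_{\nu=1}^D\one_{E_\nu}\int_{F_\nu}f\qquad\text{or}\qquad Sf:=\frac{\Lambda^K\delta^{1/\lambda}}{|E|}\sum_{\nu=1}^D\one_{F_\nu}\int_{E_\nu}f.
\end{equation*}
Then $S$ has rank $D$. Also $|Sf|\leq\Lambda^K\ave{|f|}_F\one_E$ or $|Sf|\leq\Lambda^K\delta^{1/\lambda}\ave{|f|}_E\one_F$, respectively. Both weights are comparable to constants on $E$ and on $F$, so H\"older's inequality gives
\begin{equation}\label{eq:upper}
  \Norm{S}{X_1}\lesssim a:=\Lambda^K\alpha.
\end{equation}
We have $S\one_{F_\nu}=\Lambda^KD^{-1}\one_{E_\nu}$ in the first case and $S\one_{E_\nu}=\Lambda^K\delta^{1/\lambda}D^{-1}\one_{F_\nu}$ in the second. Hence, for $f$ in the $D$-dimensional span of the $\one_{F_\nu}$ or of the $\one_{E_\nu}$, respectively,
\begin{equation}\label{eq:lower}
  \Norm{Sf}{X}\gtrsim\Lambda^{K-2}\beta\Norm{f}{X}\geq\Lambda^{K-4}\alpha^\theta\Norm{f}{X}=\Lambda a^\theta\Norm{f}{X}.
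\end{equation}

Now let $q\in(\lambda,\infty)$ and $v\in A_{q/\lambda}$. The reverse H\"older inequality \cite{CF} gives $v(E)\leq C\delta^cv(Q)$, and $v\in A_{q/\lambda_1}$ for some $\lambda_1>\lambda$. The latter implies $\ave{|f|^{\lambda_1}}_Q^{1/\lambda_1}\leq Cv(Q)^{-1/q}\Norm{f}{L^q(v)}$, and the left side dominates both $\frac12\ave{|f|}_F$ and $\delta^{1/\lambda_1}\ave{|f|}_E$. For either sign we conclude that
\begin{equation}\label{eq:allweights}
  \Norm{S}{L^q(v)}\leq C\Lambda^Ke^{-c\Lambda},
\end{equation}
where $c,C$ depend only on $d,\lambda,q$ and an upper bound for $[v]_{A_{q/\lambda}}$.

Attach an index $k$ to the objects that come from the $k$th configuration. By \eqref{eq:allweights}, we can pass to a subsequence for which $\Lambda_k\geq k$ and
\begin{equation*}
  r_k:=\sum_{l<k}D_l\leq\Lambda_k^{1/2},\qquad\sum_{l>k}\Norm{S_l}{X_1}\leq a_k,\qquad\sum_{l>k}\Norm{S_l}{X}\leq a_k^\theta.
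\end{equation*}
Again by \eqref{eq:allweights}, the series $T:=\sum_kS_k$ converges in norm on every $L^q(v)$, so $T$ is compact there, and $T\in\mathcal T(\lambda,p_1)$.

The operator $\sum_{l<k}S_l$ has rank at most $r_k$ and norm $\lesssim1$ on $X_1$. The usual volume bound, \eqref{eq:upper} and \eqref{eq:size} give
\begin{equation*}
  N(T;X_1;Ca_k)\leq(1+C/a_k)^{2r_k}\leq2^{n_k},\qquad n_k:=\lceil C\Lambda_k^{3/2}\rceil.
\end{equation*}
Thus $e_{n_k}(T;X_1)\lesssim a_k$.

On the other hand, intersect the subspace in \eqref{eq:lower} for $S_k$ with the kernel of $\sum_{l<k}S_l$. For large $k$, this leaves a subspace of real dimension at least $2(D_k-r_k)\geq\Lambda_k^2$ on which $\Norm{Tf}{X}\gtrsim\Lambda_ka_k^\theta\Norm{f}{X}$. By comparison of volumes, $T(B_X)$ contains at least $2^{\Lambda_k^2}$ points at mutual distances $\gtrsim\Lambda_ka_k^\theta$. For fixed $m$ and large $k$ we have $mn_k<\Lambda_k^2$, and so $e_{mn_k}(T;X)\gtrsim\Lambda_ka_k^\theta$. The quotient in the proposition is therefore $\gtrsim\Lambda_k\to\infty$.
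\end{proof}

\section{Limitations in the nonlinear case}\label{sec:ex}

In this section $d=\lambda=1$, and $L^2$ and $L^4$ are unweighted. The first example, modelled on those of \cite{CI}, shows that Theorem \ref{thm:qual} fails without homogeneity.

\begin{example}
Let $I_k:=(2^{-k},2^{1-k})$ and
\begin{equation*}
  Tf:=\sum_{k\geq1}\min\big(\ave{|f|}_{I_k},|I_k|^{-1/4}\big)\one_{I_k}.
\end{equation*}
Then $|Tf-Tg|\leq M(f-g)$, so \eqref{eq:Lip} holds. The map is compact on $L^2$ because $\sum_k|I_k|^{1/2}<\infty$. It is not compact on $L^4$, where it fixes the disjoint unit vectors $|I_k|^{-1/4}\one_{I_k}$.
\end{example}

Nor can \eqref{eq:Lip} be replaced by weighted boundedness, even if $T$ is subadditive up to a factor arbitrarily close to $1$.

\begin{example}
Let $I:=(0,1)$ and $0<\kappa<1$. For $f\in L_c^\infty$ put
\begin{equation*}
  Tf(x):=\Norm{f}{L^1(I)}\Big(1+\kappa\sin\frac{x\Norm{f}{L^4(I)}}{\Norm{f}{L^1(I)}}\Big)\one_I(x),
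\end{equation*}
with $Tf:=0$ if $f$ vanishes on $I$. Then $0\leq Tf\leq2Mf$, $T(cf)=|c|Tf$ and $T(f+g)\leq\frac{1+\kappa}{1-\kappa}(Tf+Tg)$. For $f\in B_{L^4}$, the functions $Tf$ are uniformly bounded and $1$-Lipschitz on $I$, so they form a relatively compact subset of $L^4$. But $f_\delta:=\frac12(\one_I+\delta^{-1/2}\one_{(0,\delta)})$ lies in $B_{L^2}$, and $Tf_\delta$ tends to $\frac12\one_I$ weakly in $L^2$ as $\delta\to0$, while no subsequence converges in norm.
\end{example}

For $p_1=2$ and $p=4$, the admissible range is $0<\theta<\frac12$. Proposition \ref{prop:non} with $\tau=\frac12(\theta+\frac12)$ and $\sigma=\frac14$ gives $m\lesssim(\frac12-\theta)^{-1}$. This order of growth is optimal:

\begin{proposition}
Let $K\geq1$ be an integer and $0<\frac12-\theta\leq\frac1{8K+4}$. If there is a constant $C$ such that $e_{mn}(T;L^4)\leq Ce_n(T;L^2)^\theta$ for all $n\geq0$ and all sublinear $T$ with $Tf\leq4Mf$, then $m\geq K/8$.
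\end{proposition}

\begin{proof}
Let $R\geq16$ and $D:=4K^2$. Split each $J_k:=(R^k,2R^k)$ into $D$ equal intervals $J_{k,\nu}$. For $1\leq i\leq K$, consider the seminorms
\begin{equation*}
  t_i:=R^{-i/4}\ave{|f|}_{J_0},\qquad\xi_{i,\nu}:=\frac1{|J_i|}\int_{J_{i,\nu}}|f|,\qquad\xi_i:=\max_\nu\xi_{i,\nu},
\end{equation*}
and define
\begin{equation*}
  Tf:=\sum_{i=1}^K\sum_{\nu=1}^D\max(\xi_{i,\nu}+t_i,\,\xi_i,\,2t_i)\one_{J_{i-K,\nu}}.
\end{equation*}
This operator is sublinear. It satisfies $Tf\leq4Mf$, since $\ave{|f|}_{J_k}\leq2Mf$ on $(0,2)$ for $k\geq0$.

Let $f\in B_{L^2}$, so that $\xi_i\leq R^{-i/2}$ and $t_i\leq1$. Write
\begin{equation*}
  Tf=\sum_i\max(\xi_i,2t_i)\one_{J_{i-K}}+\sum_ih_i,
\end{equation*}
with $h_i$ supported on $J_{i-K}$. The first sum stays in a bounded subset of a real space of dimension $K$. Each $h_i$ lies in a real space of dimension $D$, satisfies $0\leq h_i\leq t_i$, and vanishes unless $t_i<\xi_i$. The bounds $\Norm{h_i}{2}\leq t_iR^{(i-K)/2}$ form a geometric progression with ratio $R^{1/4}$. Hence the last non-zero $h_i$ has norm at most $R^{-K/2}$, and the sum of the earlier ones has norm at most $2\eps$, where $\eps:=R^{-K/2-1/4}$. For large $R$, this gives
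\begin{equation*}
  N(T;L^2;4\eps)\leq(C/\eps)^K\cdot K(3R^{1/4})^D\leq R^{D/2}=:2^n.
\end{equation*}

Next take $f=c\one_{J_0}+D\sum_{i,\nu}c_{i,\nu}R^{-i/4}\one_{J_{i,\nu}}$ with arbitrary $c_{i,\nu}\in[c,2c]$. For a small $c>0$ depending only on $K$, we have $f\in B_{L^4}$, and
\begin{equation*}
  Tf=\sum_{i,\nu}(c_{i,\nu}+c)R^{-i/4}\one_{J_{i-K,\nu}}.
\end{equation*}
The $KD$ disjoint functions $R^{-i/4}\one_{J_{i-K,\nu}}$ all have norm $D^{-1/4}R^{-K/4}$ in $L^4$. Let each $c_{i,\nu}$ run over $\lfloor2^{mn/(KD)}\rfloor+1$ equally spaced values. This produces more than $2^{mn}$ separated points, and shows that
\begin{equation*}
  e_{mn}(T;L^4)\geq c(K)R^{-K/4}2^{-mn/(KD)}=c(K)R^{-K/4-m/(2K)}.
\end{equation*}
We compare this with $e_n(T;L^2)\leq4\eps$ and let $R\to\infty$. It follows that
\begin{equation*}
  \frac m{2K}\geq\theta\Big(\frac K2+\frac14\Big)-\frac K4=\frac18-\Big(\frac12-\theta\Big)\frac{2K+1}4\geq\frac1{16}.\qedhere
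\end{equation*}
\end{proof}

\section{Commutators of the Carleson operator}\label{sec:Carleson}

Let $H$ be the Hilbert transform, $[b,H]f:=bHf-H(bf)$, and
\begin{equation*}
  \mathcal C_bf(x):=\sup_{\xi\in\mathbb Q}\big|[b,H](e^{i\xi\cdot}f)(x)\big|,\qquad b\in\BMO(\R),\quad f\in L_c^\infty.
\end{equation*}
The closure of $C_c^\infty(\R)$ in $\BMO(\R)$ is denoted by $\CMO(\R)$. We use two known weighted estimates.

\begin{theorem}[\cite{DPL,HY}]\label{thm:Carleson}
The Carleson operator $f\mapsto\sup_\xi|H(e^{i\xi\cdot}f)|$ is bounded on $L^2(w)$ for $w\in A_2$, with norm at most an increasing function of $[w]_{A_2}$.
\end{theorem}

\begin{theorem}[\cite{ABKP,CPP}]\label{thm:comm}
If a linear operator $S$ satisfies $\Norm{S}{L^2(w)}\leq\phi([w]_{A_2})$ for all $w\in A_2$, with $\phi$ increasing, then $\Norm{[b,S]}{L^2(w)}\leq\tilde\phi([w]_{A_2})\Norm{b}{\BMO}$, where the increasing function $\tilde\phi$ depends only on $\phi$ and the dimension.
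\end{theorem}

\begin{corollary}
If $b\in\CMO(\R)$, then $\mathcal C_b$ is compact on $L^p(w)$ for all $p\in(1,\infty)$ and $w\in A_p$. More generally, it is compact on every Banach function space $X$ over $\R$ such that $M$ is bounded on $X$ and $X'$.
\end{corollary}

\begin{proof}
Let $\xi(\cdot)$ be a measurable function with finitely many rational values. By Theorem \ref{thm:Carleson}, the linear operators $Sf(x):=H(e^{i\xi(x)\cdot}f)(x)$ satisfy the assumption of Theorem \ref{thm:comm} with a common $\phi$. Choosing $\xi(x)$ to maximize over a finite set of rationals, and using monotone convergence, we get
\begin{equation}\label{eq:Cb}
  \Norm{\mathcal C_b}{L^2(w)}\leq\tilde\phi([w]_{A_2})\Norm{b}{\BMO}.
\end{equation}
Since $\mathcal C_b$ is sublinear, it belongs to $\mathcal T(1,2)$. By Theorems \ref{thm:qual} and \ref{thm:BFS}, it suffices to prove compactness on $L^2(\R)$.

By \eqref{eq:Cb} and $|\mathcal C_bf-\mathcal C_{\tilde b}f|\leq\mathcal C_{b-\tilde b}f$, we may assume that $b\in C_c^\infty(\R)$. Then $\mathcal C_b=T_k$, where
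\begin{equation*}
  T_kf(x):=\sup_{\xi\in\mathbb Q}\Big|\int k(x,y)e^{i\xi y}f(y)\,dy\Big|,\qquad k(x,y):=\frac{b(x)-b(y)}{\pi(x-y)}\in L^2(\R^2).
\end{equation*}
For any $\tilde k\in L^2(\R^2)$ we have $\Norm{T_kf-T_{\tilde k}f}{2}\leq\Norm{k-\tilde k}{2}\Norm{f}{2}$. If $\tilde k$ is a finite linear combination of indicators of rectangles, then $T_{\tilde k}$ takes values in a finite-dimensional space of step functions. Such $\tilde k$ are dense in $L^2(\R^2)$, so $T_k$ is compact on $L^2(\R)$.
\end{proof}

\end{document}
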